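\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\halmos}{\rule{1ex}{1.4ex}}
\newcommand{\pf}{{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\mbox{$\halmos$}\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\mathop{\rm wt}}

\title{{\bf Convergence and divergence of formal deformations of
grading-restricted vertex algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
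Let $V$ be a grading-restricted vertex algebra. We ask whether a class in
Huang's cohomology $H^{2}_{\frac{1}{2}}(V,V)$ that extends to a formal
deformation is tangent to an actual family of vertex algebras. We prove
that it is when $V$ is simple and strongly finitely generated. In this case
all deformations of $V$ are induced from one over an algebraic local ring,
and every formal deformation agrees to any given order with a family over an
algebraic curve. We also prove that the answer in general is negative. There
are a simple self-dual vertex operator algebra and a finitely generated
vertex operator algebra, each with a class that extends to all orders but is
tangent to no convergent deformation. This follows from a universality
theorem: any countable system of polynomial equations over $\Z$ is locally a
retract of the deformation problem of such an algebra.
\end{abstract}

\section{Introduction}

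Huang introduced cohomologies of grading-restricted vertex algebras in
\cite{H1}. In \cite{H2} he identified the second cohomology
$H^{2}_{\frac{1}{2}}(V,V)$ with the set of equivalence classes of first order
deformations of $V$. A main purpose of this theory is to study the moduli
space of conformal field theories (see \cite{H3} and the introduction of
\cite{LQ}).

Subsequent work has been done at first order or one order at a time.
Kovalchuk and Qi \cite{KQ} gave an algorithm for the first order deformations
of freely generated vertex algebras. Linshaw and Qi \cite{LQ} proved that
certain simple affine vertex operator algebras have only trivial ones. Butson
and Nair \cite{BN} developed an order by order obstruction theory, in the
operadic setting also used in \cite{BDHK}. When all obstructions vanish, such
a theory produces a formal power series. To obtain points of a moduli space,
one needs a series that converges. For compact complex manifolds this step is
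always possible, by theorems of Kuranishi \cite{Ku} and Artin \cite{A}. A
vertex algebra has infinitely many structure constants, and Artin's theorem
does not apply to them directly. In this paper we show that the step is
possible for simple strongly finitely generated vertex algebras and that it
is impossible in general.

By a {\it local algebra} we mean a commutative local $\C$-algebra $R$ whose
maximal ideal $\m$ satisfies $R/\m=\C$. It is {\it Henselian} if coprime
factorizations of monic polynomials lift from $\C$ to $R$. The algebras
$\C[t]/(t^{k})$ and $\C[[t]]$ are Henselian. So are the algebra $\C\{t\}$ of
convergent power series and its subalgebra $\C\langle t\rangle$ of power
series algebraic over $\C(t)$. We write
$Y(u,x)v=\sum_{n\in\Z}u_{n}v\,x^{-n-1}$.

\begin{defn}
{\rm Let $V=\coprod_{n}V_{(n)}$ be a grading-restricted vertex algebra and
$R$ a local algebra. A {\it deformation of $V$ over $R$} is a family of
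$R$-bilinear products $u_{n}v$ on $V\otimes R$, with
$\wt u_{n}v=\wt u+\wt v-n-1$, that satisfy the identity and creation
properties for $\one\otimes 1$ and the Jacobi identity, and that reduce
modulo $\m$ to the products of $V$. Two deformations are {\it equivalent} if
there is a graded $R$-linear isomorphism between them that reduces to
$1_{V}$. A deformation over $\C[[t]]$ is called {\it formal}. It is
{\it convergent} if all its structure constants converge on one disc around
$t=0$.}
\end{defn}

By Theorems 1.7 and 1.8 of \cite{H2}, the equivalence classes of deformations
over $\C[t]/(t^{2})$ are the elements of $H^{2}_{\frac{1}{2}}(V,V)$. We say
that a class is {\it tangent} to a formal deformation if it is the reduction
of that deformation modulo $t^{2}$. A convergent deformation gives a
grading-restricted vertex algebra for each $t$ in a disc.

\begin{defn}
{\rm We say that $V$ is {\it strongly finitely generated} if there are
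homogeneous elements $a^{1},\dots,a^{r}$ of positive weights such that the
{\it monomials} $a^{i_{1}}_{n_{1}}\cdots a^{i_{l}}_{n_{l}}\one$, with
$l\ge 0$ and all $n_{j}<0$, span $V$. It is {\it freely generated} if these
elements can be chosen so that the monomials that are ordered with respect to
a fixed total order on the pairs $(i,n)$ form a basis.}
\end{defn}

Our first result makes no assumption that the relations among the generators
are finitely generated.

\begin{thm}\label{algebraic}
Let $V$ be a strongly finitely generated vertex algebra that is simple or
freely generated. Then there is a deformation of $V$ over the local ring $S$
of a closed point of a scheme of finite type over $\C$ with the following
property: every deformation of $V$ over a local algebra $R$ is equivalent to
the one induced by some local homomorphism $S\to R$. In particular,
$H^{2}_{\frac{1}{2}}(V,V)$ is finite dimensional.
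\end{thm}

A formal deformation can always be spoiled by a divergent change of the
parameter. So the appropriate convergence statement is an approximation
theorem.

\begin{thm}\label{convergence}
Let $V$ be as in Theorem \ref{algebraic}. For each $k\in\Z_{+}$ there exists
$\nu\ge k$ such that every deformation of $V$ over $\C[t]/(t^{\nu})$ is
congruent modulo $t^{k}$ to a convergent deformation. The latter can be taken
to be a family over a smooth affine algebraic curve, written in holomorphic
frames over a disc. In particular, a class in $H^{2}_{\frac{1}{2}}(V,V)$ that
is tangent to a formal deformation is tangent to a convergent one.
\end{thm}

These theorems apply to the simple and the universal affine and Virasoro
vertex algebras. By \cite{GN}, they also apply to all simple
$C_{2}$-cofinite vertex operator algebras {\it of CFT type}, that is, with
$V_{(0)}=\C\one$ and $V_{(n)}=0$ for $n<0$.

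Without strong finite generation, every countable system of equations can
occur.

\begin{thm}\label{universal}
Let $\Sigma$ be a countable system of polynomial equations with integer
coefficients in countably many variables, let $\zeta$ be a complex solution
of $\Sigma$, and let $c\in\C$. Then there are vertex operator algebras
$V\subset\widehat{V}$ of CFT type and central charge $c$ with the following
properties:
\begin{enumerate}
\item $V$ is finitely generated, and $\widehat{V}$ is simple and self-dual.

\item Let $U$ be $V$ or $\widehat{V}$. For Henselian local algebras $R$
there is a map, natural in $R$, from the set of equivalence classes of
deformations of $U$ over $R$ to the set of solutions of $\Sigma$ in $R$ that
reduce to $\zeta$. This map has a right inverse that is natural in $R$.
\end{enumerate}
\end{thm}

Two particular systems give the following result.

\begin{thm}\label{divergence}
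Each of the following occurs for some simple self-dual vertex operator
algebra $U$ of CFT type, and also for some finitely generated vertex operator
algebra $U$ of CFT type:
\begin{enumerate}
\item A class in $H^{2}_{\frac{1}{2}}(U,U)$ is tangent to a formal
deformation but to no deformation over $\C\{t\}$. Thus convergence fails even
if each structure constant is allowed its own radius of convergence.

\item A class in $H^{2}_{\frac{1}{2}}(U,U)$ is tangent to a deformation that
converges for all $t\in\C$, but to no deformation over
$\C\langle t\rangle$.
\end{enumerate}
\end{thm}

Consequently, neither an algebraic nor an analytic moduli space can account
for all formal deformations of all simple vertex operator algebras. We do not
know whether divergence can occur for an algebra that is both simple and
finitely generated, or for a unitary one. Our results concern chiral algebras
only. They do not address the convergence of marginal deformations of full
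conformal field theories.

We use several known ideas. The reordering argument in Section 2 is standard
(compare \cite{DK}). The algebra $\widehat{V}$ is a smash product of the kind
studied by Li \cite{L2}, and it is modelled on chiral differential operators
on groups \cite{AG}. Encoding equations by collinear points goes back to von
Staudt and underlies the universality theorems of Mn\"{e}v \cite{M} and Vakil
\cite{V}. Those theorems concern finite systems. For divergence we need to
place an infinite system in a single algebra with finite-dimensional weight
spaces, in a way that survives every deformation.

Theorems \ref{algebraic} and \ref{convergence} are proved in Section 2.
Section 3 contains the construction of $V$ and $\widehat{V}$ from a graded
Lie algebra. Theorems \ref{universal} and \ref{divergence} are proved in
Sections 4 and 5.

\section{Operator products and algebraic families}

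Throughout this section, $V$ is as in Theorem \ref{algebraic}. Then
$V_{(0)}=\C\one$ and there are no negative weights.

A {\it word} is a formal expression
$a^{i_{1}}_{n_{1}}\cdots a^{i_{l}}_{n_{l}}\one$ with arbitrary
$n_{j}\in\Z$. It has an evident weight, and we define its {\it size} to be
$\sum_{j}\wt a^{i_{j}}$. There are finitely many monomials of each weight,
and the size of a monomial is at most its weight. Choose a set $B$ of
monomials that is a basis of $V$. In the freely generated case we take the
ordered monomials.

In a deformation of $V$ over $R$, every word has a {\it value}, computed from
the elements $a^{i}\otimes 1$ and the deformed products. The values of the
elements of $B$ form an $R$-basis, because they reduce to a basis in each
weight. Hence there are unique $\gamma_{ijn}^{b}\in R$ such that
\begin{equation}\label{ope}
a^{i}_{n}a^{j}=\sum_{b\in B}\gamma_{ijn}^{b}\,b \qquad (n\ge 0),
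\end{equation}
where $b$ stands for its value and has weight $\wt a^{i}+\wt a^{j}-n-1$.
Only finitely many indices $(i,j,n,b)$ occur, say $m$. So each deformation
determines a point $\gamma\in R^{m}$. It reduces to the point
$\gamma^{\circ}\in\C^{m}$ determined by $V$. Let $X$ denote the coordinates
on $\C^{m}$ and let $P$ be the localization of $\C[X]$ at $\gamma^{\circ}$.

\begin{lemma}\label{reorder}
\begin{enumerate}
\item For words $u,v$ and $n\in\Z$, the product $u_{n}v$ is a finite
$\Z$-linear combination of words whose size is the sum of the sizes of $u$
and $v$.

\item Every word is a linear combination of ordered monomials of the same
weight, with coefficients in $\Z[X]$ evaluated at $\gamma$.
\end{enumerate}
In both statements one formula holds in all deformations of $V$.
\end{lemma}
\pf
The Jacobi identity gives
$$(a_{l}u)_{n}v=\sum_{j\ge 0}(-1)^{j}\binom{l}{j}
\left(a_{l-j}u_{n+j}v-(-1)^{l}u_{l+n-j}a_{j}v\right).$$
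Since there are no negative weights, the terms vanish for $j$ beyond a bound
that depends only on $n$ and the weights of $a$, $u$ and $v$. Part 1 follows
by induction on the length of $u$.

For Part 2 we use induction on the size. We have
$$[a^{i}_{l},a^{j}_{l'}]=\sum_{n\ge 0}\binom{l}{n}
(a^{i}_{n}a^{j})_{l+l'-n}.$$
The monomials on the right-hand side of (\ref{ope}) have size less than
$\wt a^{i}+\wt a^{j}$. So, by Part 1, interchanging two adjacent modes
changes a word by a finite combination of words of smaller size, with
coefficients in $\Z[X]$ evaluated at $\gamma$. If the word contains a
nonnegative mode, we move that mode to the right, where it kills $\one$.
Otherwise we put the modes in order.
\epfv

\begin{lemma}\label{coordinates}
For every word $w$ there are $\Phi_{w}^{b}\in P$, for $b\in B$ of the same
weight as $w$, such that $w=\sum_{b}\Phi_{w}^{b}(\gamma)\,b$ in every
deformation of $V$.
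\end{lemma}
\pf
In the freely generated case this is Lemma \ref{reorder}. Suppose that $V$ is
simple, and let $0\ne v\in V_{(n)}$. The vectors obtained from $v$ by
applying products of modes of the $a^{i}$ span a submodule $N$ of $V$. The
space $\sum_{j\ge 0}L(-1)^{j}N$ is a nonzero ideal, and so it contains
$\one$. Since $L(-1)$ raises weights and there are no negative weights,
$\one\in N$. Thus the products of modes of the $a^{i}$ that map $V_{(n)}$ to
$\C\one$ separate the points of $V_{(n)}$. It follows that, for $b\in B$ of
weight $n$, there are complex linear combinations $T_{b}$ of such products
satisfying $T_{b}b'=\delta_{bb'}\one$ in $V$ for all $b'\in B$ of weight $n$.

Let $w$ be a word of weight $n$. The only monomial of weight $0$ is $\one$.
By Lemma \ref{reorder} there are therefore $G_{bb'},g_{b}\in\C[X]$ such that
$$T_{b}b'=G_{bb'}(\gamma)\one,\qquad T_{b}w=g_{b}(\gamma)\one$$
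in every deformation. The matrix $G(\gamma^{\circ})$ is the identity, so $G$
is invertible over $P$. Applying the $T_{b}$ to the expansion of $w$ in the
basis $B$, we see that the coefficients of this expansion are the entries of
$(G^{-1}g)(\gamma)$.
\epfv

We now prove Theorem \ref{algebraic}. Lemmas \ref{reorder} and
\ref{coordinates} express each $b_{n}b'$, for $b,b'\in B$, as a combination
of elements of $B$ with coefficients in $P$. These formulas define
$P$-bilinear products on $V\otimes P$. Write out the identity property, the
creation property and the Jacobi identity for these products in the basis
$B$. Each component of each identity is a finite sum, by the grading, and so
it is an element of $P$. Let $J$ be the ideal generated by these elements and
put $S=P/J$.

A deformation over $R$ defines a local homomorphism $P\to R$ by
$X\mapsto\gamma$. This homomorphism carries our products to those of the
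deformation, written in the basis of values of $B$. Hence it kills $J$, and
the deformation is equivalent to the one induced from $V\otimes S$. Taking
$R=\C$ shows that $J$ is a proper ideal and that $V\otimes S$ is a
deformation of $V$. Since $P$ is Noetherian, $J$ is generated by finitely
many polynomials $F_{1},\dots,F_{q}\in\C[X]$. Finally, the cocycle of the
first order deformation induced by a tangent vector of $S$ depends linearly
on that vector. So $H^{2}_{\frac{1}{2}}(V,V)$ is a quotient of the tangent
space of $S$.
\epfv

For Theorem \ref{convergence} we use the following case of Greenberg's
theorem \cite{G}. {\it Given $F_{1},\dots,F_{q}\in\C[X]$ and $k\in\Z_{+}$,
there exists $\nu\ge k$ such that every common zero of the $F_{i}$ in
$(\C[t]/(t^{\nu}))^{m}$ is congruent modulo $t^{k}$ to a common zero in
$\C\langle t\rangle^{m}$.}

Take this $\nu$. Let a deformation over $\C[t]/(t^{\nu})$ be given, with
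point $\gamma$. Choose a common zero $\gamma'\in\C\langle t\rangle^{m}$
congruent to $\gamma$ modulo $t^{k}$. The field
$K=\C(t,\gamma')\subset\C((t))$ is the function field of a smooth projective
curve. The ring $A_{o}=K\cap\C[[t]]$ is the local ring of a point $o$ of this
curve, and $t$ is a local coordinate at $o$. The homomorphism $S\to A_{o}$
given by $X\mapsto\gamma'$ induces a deformation $V\otimes A_{o}$. Modulo
$t^{k}$ it is equivalent to the given one.

The structure constants of $V\otimes A_{o}$ may have poles that accumulate at
$o$. We remove them by a change of basis. Choose an affine neighborhood $C$
of $o$ on which the finitely many coefficients (\ref{ope}) of
$V\otimes A_{o}$ are regular, and let $A$ be its coordinate ring. Let
$\mathcal{V}\subset V\otimes A_{o}$ be the $A$-span of the values of all
words. By Lemma \ref{reorder}, $\mathcal{V}$ is closed under all products and
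each $\mathcal{V}_{(n)}$ is a finitely generated $A$-module. It is torsion
free and $A$ is a Dedekind domain, so $\mathcal{V}_{(n)}$ is a vector bundle
on $C$. Its localization at $o$ is $V_{(n)}\otimes A_{o}$, and
$\mathcal{V}_{(0)}=A\one$.

Let $\Delta\subset C$ be a disc around $o$ in the coordinate $t$. Each
$\mathcal{V}_{(n)}$ is holomorphically trivial on $\Delta$. Moreover, any
frame modulo $t^{k}$ extends to a holomorphic frame on $\Delta$. Indeed, any
invertible matrix over $\C[t]/(t^{k})$ has the form $g_{0}\exp(p(t))$, with
$g_{0}$ a constant invertible matrix and $p$ a polynomial matrix. We apply
this to the frames provided by the equivalence of
$\mathcal{V}\otimes_{A}A_{o}/(t^{k})$ with the given deformation modulo
$t^{k}$, using the frame $\one$ in weight $0$. In the resulting frames all
structure constants are holomorphic on $\Delta$, and modulo $t^{k}$ they are
those of the given deformation. This proves Theorem \ref{convergence}, whose
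last assertion is the case $k=2$.
\epfv

\section{Graded Lie algebras and simple vertex operator algebras}

Let $R$ be a commutative $\C$-algebra. Let $\fa=\coprod_{d\in\N}\fa_{d}$ be a
graded Lie algebra over $R$ in which each $\fa_{d}$ is free of finite rank,
with a fixed basis. Let $c\in\C$. From these data we construct two vertex
operator algebras $V(\fa)\subset\widehat{V}(\fa)$ over $R$.

We use Lie conformal algebras and their universal enveloping vertex algebras
\cite{K}, \cite{BK}. If $\mathcal{K}$ is a Lie conformal algebra over $R$
with an ordered $R$-basis, then its enveloping vertex algebra has as a basis
the ordered monomials $u^{1}_{-1}\cdots u^{l}_{-1}\one$ in basis elements.
This is the Poincar\'{e}--Birkhoff--Witt theorem, whose proof is the same
over $R$ as over $\C$.

Let $\mathcal{L}=R[\partial]\otimes_{R}(R\omega\oplus\fa)\oplus R\mathbf{c}$,
where $\mathbf{c}$ is central, $\partial\mathbf{c}=0$, and
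$$[\omega_{\lambda}\omega]=(\partial+2\lambda)\omega
+\frac{\lambda^{3}}{12}\mathbf{c},\qquad
[\omega_{\lambda}a]=(\partial+(d+1)\lambda)a,\qquad
[a_{\lambda}b]=[a,b]$$
for $a\in\fa_{d}$ and $b\in\fa$. The Jacobi identity for $\omega$,
$a\in\fa_{d}$ and $b\in\fa_{d'}$ reduces to
$$\partial+(d+d'+1)\lambda=(d\lambda-\mu)+(\partial+\mu+(d'+1)\lambda).$$
The other cases are the usual ones for the Virasoro conformal algebra, its
modules of rank one, and current algebras. So $\mathcal{L}$ is a Lie
conformal algebra. Its Lie algebra of modes $\fL$ is spanned by
$\mathbf{c}$, the Virasoro generators $L(m)=\omega_{m+1}$, and the $a_{n}$,
with
\begin{equation}\label{modes}
[L(m),a_{n}]=((m+1)d-n)\,a_{m+n},\qquad [a_{m},b_{n}]=[a,b]_{m+n}.
\end{equation}
The weight of $L(m)$ is $-m$ and that of $a_{n}$ is $d-n$. By (\ref{modes}),
the following are subalgebras:
\begin{eqnarray*}
\fL_{-}&=&{\rm span}\{L(m),\ a_{n}\mid m\le -2,\ n\le -1\},\\
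\fL_{+}&=&{\rm span}\{L(m),\ a_{n}\mid m\ge -1,\ n\ge 0\},\\
\fg&=&{\rm span}\{L(m),\ a_{n}\mid |m|\le 1,\ a\in\fa_{d},\ 0\le n\le 2d\}.
\end{eqnarray*}

Put $Q=U(\fL_{+})/\fg U(\fL_{+})$, and write $\overline{u}$ for the image in
$Q$ of $u\in U(\fL_{+})$. Then $Q$ is a cocommutative coalgebra on which
$\fL_{+}$ acts from the right by coderivations. It has a basis of ordered
monomials in the $L(m)$ with $m\ge 2$ and the $a_{n}$ with $n\ge 2d+1$, where
$a$ runs through the basis of $\fa_{d}$. These elements have negative
weights, and there are finitely many of each weight. Let $\cO_{(n)}$ be the
$R$-dual of the weight $-n$ part of $Q$, and put
$\cO=\coprod_{n\in\N}\cO_{(n)}$.

Then $\cO$ is a graded commutative algebra with $\cO_{(0)}=R$, and each
$\cO_{(n)}$ is free of finite rank. The Lie algebra $\fL_{+}$ acts on $\cO$
by the derivations $(Zf)(q)=f(qZ)$. Since $L(0)\in\fg$, the operator $L(0)$
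acts on $\cO_{(n)}$ as $n$. We write $\varepsilon(f)=f(\overline{1})$ for the
component of weight $0$ of $f$.

With $\partial=L(-1)$, the space $\cO$ is a conformal $\mathcal{L}$-module.
Form the semidirect product $\mathcal{L}\ltimes\cO$, in which $\cO$ is an
abelian ideal. Let $W$ be its universal enveloping vertex algebra modulo the
relation $\mathbf{c}=c\one$. Then $W=U(\fL_{-})\otimes{\rm Sym}(\cO)$, and
$\omega$ is a conformal element of $W$. We call a linear combination of
operators $f_{n}$, for $f\in\cO$ and $n\in\Z$, an {\it $\cO$-mode}. The
commutator of an $\cO$-mode with an element of $\fL$ is an $\cO$-mode. On
${\rm Sym}(\cO)$, the Lie algebra $\fL_{+}$ acts by derivations and the
$\cO$-modes act by multiplication operators, which are zero for the $f_{n}$
with $n\ge 0$.

Let $I$ be the kernel of the algebra homomorphism ${\rm Sym}(\cO)\to\cO$. It
is stable under $\fL_{+}$ and the $\cO$-modes. Hence $U(\fL_{-})\otimes I$ is
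stable under $\fL$ and, by induction on the number of factors from $\fL_{-}$,
under the $\cO$-modes. It is therefore an ideal of $W$. We define
$\widehat{V}(\fa)$ to be the quotient, and $V(\fa)$ to be the subalgebra
generated by $\omega$ and $\fa$:
\begin{equation}\label{pbw}
V(\fa)=U(\fL_{-})\one\ \subset\ \widehat{V}(\fa)=U(\fL_{-})\otimes\cO.
\end{equation}
Both have weight spaces that are free of finite rank, with $R\one$ in weight
$0$ and no negative weights. In the monomial bases of $U(\fL_{-})$ and the
dual monomial basis of $\cO$, their structure constants are polynomials in
those of $\fa$. In particular, both constructions commute with base change.

\begin{prop}\label{simple}
If $R=\C$, then $\widehat{V}(\fa)$ is simple and self-dual.
\end{prop}
\pf
Let $F_{k}$ be the span of the vectors $Z_{1}\cdots Z_{j}g$ with $j\le k$,
$Z_{i}\in\fL_{-}$ and $g\in\cO$. Thus
$F_{k}/F_{k-1}={\rm Sym}^{k}(\fL_{-})\otimes\cO$. For $f\in\cO$ and $n\ge 0$,
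the operator $f_{n}$ kills $\cO$, and the $\cO$-mode $[f_{n},Z]$ acts on
$\cO$ as multiplication by $f_{n}Z\one\in\cO$. Therefore
$f_{n}F_{k}\subset F_{k-1}$, and
\begin{equation}\label{symbol}
f_{n}Z_{1}\cdots Z_{k}g\equiv\sum_{i=1}^{k}
Z_{1}\cdots\widehat{Z_{i}}\cdots Z_{k}\bigl((f_{n}Z_{i}\one)g\bigr)
\pmod{F_{k-2}}.
\end{equation}

We claim that the linear forms $\varphi_{f,n}(Z)=\varepsilon(f_{n}Z\one)$
separate the points of $\fL_{-}$. Let $Z\ne 0$. Then $u=Z\one$ is a nonzero
element of $\C[\partial]\otimes(\C\omega\oplus\fa)$. Skew-symmetry gives
$$f_{n}u=\sum_{j\ge 0}\frac{(-1)^{n+j+1}}{j!}L(-1)^{j}u_{n+j}f.$$
Since $\varepsilon$ kills $L(-1)\cO$, we obtain
$\varphi_{f,n}(Z)=(-1)^{n+1}f(\overline{u_{n}})$. The formula
$(\partial v)_{n}=-nv_{n-1}$ shows that $u_{n}\in\fL_{+}$ does not lie in
$\fg$ when $n$ is large. For such $n$ we have $\overline{u_{n}}\ne 0$, and
the claim follows.

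Let $N$ be a nonzero ideal. It is graded, being stable under $L(0)$. Choose
$0\ne w\in N\cap F_{k}$ with $k$ minimal, and suppose that $k>0$. Let
$w_{0}\in{\rm Sym}^{k}(\fL_{-})\otimes\cO_{(j)}$ be the nonzero component of
the image of $w$ in $F_{k}/F_{k-1}$ with the least $j$. By the minimality of
$k$, we have $f_{n}w=0$ for all $f\in\cO$ and $n\ge 0$. Taking the component
in ${\rm Sym}^{k-1}(\fL_{-})\otimes\cO_{(j)}$ in (\ref{symbol}), we see that
$w_{0}$ is killed by the derivations of ${\rm Sym}(\fL_{-})$ defined by all
the $\varphi_{f,n}$. Only a finite-dimensional subspace of $\fL_{-}$ is
involved in $w_{0}$, and by the claim the $\varphi_{f,n}$ span its dual. So
all partial derivatives of $w_{0}$ vanish, which is impossible for $k>0$.

Thus $N$ contains a nonzero homogeneous $g\in\cO$. Choose a homogeneous
$u\in U(\fL_{+})$ with $g(\overline{u})\ne 0$. Then
$ug=g(\overline{u})\one\in N$. Hence $\widehat{V}(\fa)$ is simple.

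The subspace of weight $1$ is $\fa_{0}\oplus\cO_{(1)}$. The operator $L(1)$
kills $\fa_{0}$ by (\ref{modes}), and it kills $\cO_{(1)}$ because
$L(1)\in\fg$. By Li's theorem \cite{L1}, the invariant bilinear forms on a
vertex operator algebra $U$ correspond to the linear forms on
$U_{(0)}/L(1)U_{(1)}$. So $\widehat{V}(\fa)$ has a nonzero invariant form,
which is nondegenerate by simplicity.
\epfv

\section{Systems of equations and deformations}

We prove Theorem \ref{universal} in three steps. We pass from equations to
collinear points, then to a graded Lie algebra, and finally we recover the
points from an arbitrary deformation of the vertex algebra.

We first add variables that are polynomials in the original ones. This does
not change the solutions over any ring. In this way we may assume that the
variables are $z_{i}$, including $z_{0}$ and $z_{1}$, and that $\Sigma$
consists of $z_{0}=0$, $z_{1}=1$ and equations of the form
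\begin{equation}\label{elementary}
z_{k}=z_{a}z_{b}+z_{l}.
\end{equation}

We define a countable set $\mathcal{P}$ of {\it points} and a countable set
$\mathcal{T}$ of ordered triples of points. Together with each point $p$ we
list the vector $v_{p}(z)\in R^{3}$ assigned to it by a solution $z$ of
$\Sigma$ in $R$. There are four points
$$H:(1,0,0),\quad H':(0,1,0),\quad O:(0,0,1),\quad O':(1,1,1),$$
and there is a point $S_{i}:(1,z_{i},0)$ for each variable. We take the
triples $(S_{0},O,H)$ and $(S_{1},O,O')$, and the triple $(H,H',S_{i})$ for
each $i$. For each equation (\ref{elementary}) we add six points
$$\begin{array}{lll}
P_{1}:(1,z_{a},1),&P_{2}:(z_{a},z_{a},1),&P_{3}:(1,z_{l},1),\\
P_{4}:(0,z_{l},1),&P_{5}:(z_{a},z_{k},1),&P_{6}:(1,z_{k},1)
\end{array}$$
and thirteen triples
\begin{equation}\label{triples}
\begin{array}{llll}
(H',O',P_{1}),&(S_{a},O,P_{1}),&(H,P_{1},P_{2}),&(S_{1},O,P_{2}),\\
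(H',O',P_{3}),&(S_{l},O,P_{3}),&(H,P_{3},P_{4}),&(H',O,P_{4}),\\
(H',P_{2},P_{5}),&(S_{b},P_{4},P_{5}),&(H',O',P_{6}),&(S_{k},O,P_{6}),\\
(H,P_{5},P_{6}).
\end{array}
\end{equation}
For $T=(p,p',p'')\in\mathcal{T}$ let $\ell_{T}(z)$ be the linear form
$\det(v_{p}(z),v_{p'}(z),\,\cdot\,)$ on $R^{3}$. One of its coefficients is
$\pm 1$, and it vanishes on the three vectors of $T$.

\begin{lemma}\label{staudt}
Let $R$ be a local algebra and $E$ a free $R$-module of rank $3$, with an
identification $E/\m E=\C^{3}$. Suppose that $v_{p}\in E$ and
$\ell_{T}\in E^{*}$ reduce to $v_{p}(\zeta)$ and $\ell_{T}(\zeta)$, and that
$\ell_{T}(v_{p})=0$ whenever $p$ belongs to $T$. Then there is a unique
solution $z$ of $\Sigma$ in $R$ such that, in some basis of $E$, each $v_{p}$
is a unit multiple of $v_{p}(z)$. This solution reduces to $\zeta$.
\end{lemma}
\pf
The kernel of $\ell_{T}$ is free of rank $2$, so the three vectors of $T$
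have determinant $0$. The vectors $v_{H},v_{H'},v_{O}$ form a basis, in which
the coordinates of $v_{O'}$ are units. So there is a basis of $E$ in which
these four vectors are unit multiples of the standard ones listed above, and
it is unique up to a common unit factor. We can take it to reduce to the
standard basis of $\C^{3}$.

Rescale each $v_{S_{i}}$ to have first coordinate $1$ and each $v_{P_{j}}$ to
have last coordinate $1$. The triple $(H,H',S_{i})$ gives
$v_{S_{i}}=(1,z_{i},0)$, for a unique $z_{i}\in R$, which reduces to
$\zeta_{i}$. A triple with vectors $(1,m,0)$, $(\xi,\eta,1)$,
$(\xi',\eta',1)$ says that $\eta'-\eta=m(\xi'-\xi)$. A triple with vectors
$(0,1,0)$, $(\xi,\eta,1)$, $(\xi',\eta',1)$ says that $\xi'=\xi$. The first
two triples give $z_{0}=0$ and $z_{1}=1$. The first twelve triples in
(\ref{triples}), taken in pairs, then determine $v_{P_{1}},\dots,v_{P_{6}}$
successively. They are the vectors listed, with
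$v_{P_{5}}=(z_{a},z_{a}z_{b}+z_{l},1)$. The last triple gives
(\ref{elementary}).
\epfv

Next we construct a finitely generated Lie algebra containing this
configuration. Choose an injection
$\tau:\mathcal{P}\sqcup\mathcal{T}\to\{2,4,8,\dots\}$ such that
$\tau(T)>\tau(p)$ whenever $p$ belongs to $T$. It has two properties that we
need. No two values of $\tau$ are consecutive integers. Also, a positive
difference of two values determines both values.

Let $z$ be a solution of $\Sigma$ in $R$. Let $M$ be the $\Z^{5}$-graded
$R$-module whose only nonzero components are
$$\begin{array}{lll}
K_{n}=R&\mbox{in degree }(n,0,0,0,1),&n\in\N,\\
D_{p}=R&\mbox{in degree }(\tau(p),1,0,0,1),&p\in\mathcal{P},\\
E_{n}=R^{3}&\mbox{in degree }(n,1,1,0,1),&n\in\N,\\
G_{T}=R&\mbox{in degree }(\tau(T),1,1,1,1),&T\in\mathcal{T}.
\end{array}$$
We define operators $e_{1},\dots,e_{4}$ on $M$, where the degree of $e_{i}$
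is the $i$-th standard basis vector of $\Z^{5}$:
\begin{itemize}
\item $e_{1}:K_{n}\to K_{n+1}$ and $e_{1}:E_{n}\to E_{n+1}$ are the identity;
\item $e_{2}:K_{\tau(p)}\to D_{p}$ is the identity;
\item $e_{3}:D_{p}\to E_{\tau(p)}$ sends $1$ to $v_{p}(z)$;
\item $e_{4}:E_{\tau(T)}\to G_{T}$ is $\ell_{T}(z)$.
\end{itemize}
On all other components these operators vanish because their targets are
zero.

Let $\mathfrak{f}$ be the quotient of the free complex Lie algebra on
$e_{1},\dots,e_{4}$ by the ideal generated by its components of degrees
\begin{equation}\label{forbidden}
(\tau(T)-\tau(p),0,1,1,0),\qquad p\mbox{ belonging to }T.
\end{equation}
By the second property of $\tau$, an operator on $M$ of degree
(\ref{forbidden}) can be nonzero only as a map from $D_{p}$ to $G_{T}$. The
only product of the $e_{i}$ that can contribute to this map is
$e_{4}e_{1}^{\tau(T)-\tau(p)}e_{3}$. It vanishes because $\ell_{T}(z)$ kills
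$v_{p}(z)$. Thus $M$ is an $\mathfrak{f}$-module.

Let $\mathfrak{h}={\rm Hom}(\Z^{5},\C)$, with $h\in\mathfrak{h}$ acting in
degree $\alpha$ as $h(\alpha)$. Regarding $M$ as an abelian Lie algebra, put
$$\fa(z)=(\mathfrak{h}\otimes R)\ltimes
\bigl((\mathfrak{f}\otimes R)\ltimes M\bigr).$$
This Lie algebra is graded by $\N^{5}$. We give it an $\N$-grading using the
sum $|\alpha|$ of the coordinates of $\alpha$. Each component for this
grading is free of finite rank, with a basis independent of $z$. Now set
$$V=V(\fa(\zeta)),\qquad\widehat{V}=\widehat{V}(\fa(\zeta)).$$
The algebra $V$ is generated by $\omega$, $\mathfrak{h}$,
$e_{1},\dots,e_{4}$, $K_{0}$ and $E_{0}$. Together with Proposition
\ref{simple}, this proves Part 1 of Theorem \ref{universal}.

Let $U$ be $V$ or $\widehat{V}$. For a solution $z$ in a local algebra $R$
that reduces to $\zeta$, let $U(z)$ be $V(\fa(z))$ or $\widehat{V}(\fa(z))$
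accordingly. It is a deformation of $U$ over $R$, natural in $R$, and its
structure constants are polynomials in the $z_{i}$.

It remains to attach a solution to an arbitrary deformation of $U$. The zero
modes of $\mathfrak{h}$ define a $\Z^{5}$-grading
$U_{(n)}=\coprod_{\alpha}U_{(n),\alpha}$.

\begin{lemma}\label{extremal}
We have $U_{(1)}=U_{(1),0}$. For $\alpha\ne 0$, the space
$U_{(|\alpha|+1),\alpha}$ is the component of degree $\alpha$ of
$\fa(\zeta)$.
\end{lemma}
\pf
Call $n-|\alpha|$ the {\it excess} of $U_{(n),\alpha}$. For $j\ge 1$ and
homogeneous $a\in\fa(\zeta)$, the mode $a_{-j}$ raises the excess by $j$. For
$j\ge 2$, so does $L(-j)$. The degrees occurring in $\cO$ lie in $-\N^{5}$,
so the excess of a homogeneous element of $\cO$ is at least its weight. By
(\ref{pbw}), the vectors of excess $1$ are thus spanned by $\fa(\zeta)$ and,
if $U=\widehat{V}$, by $\cO_{(1)}$. The space $\cO_{(1)}$ is dual to the span
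of the $\overline{h_{1}}$ for $h\in\mathfrak{h}$, so it has degree $0$. Both
assertions follow.
\epfv

Let $\mathcal{U}$ be a deformation of $U$ over a Henselian local algebra $R$.

\begin{lemma}\label{grading}
The $\Z^{5}$-grading of $U$ lifts to a grading
$\mathcal{U}_{(n)}=\coprod_{\alpha}\mathcal{U}_{(n),\alpha}$ by free
$R$-modules that is compatible with all products. This lift is preserved by
equivalences and by base change, and for $U(z)$ it is the given grading.
\end{lemma}
\pf
Fix $h\in\mathfrak{h}$ that is injective on $\Z^{5}$, and choose a lift
$\tilde{h}\in\mathcal{U}_{(1)}$. The operator $\delta=\tilde{h}_{0}$
preserves weights and is a derivation of all products. Its characteristic
polynomial on $\mathcal{U}_{(n)}$ factors into monic polynomials
$\chi_{n,\alpha}(X)$ that reduce to $(X-h(\alpha))^{\dim U_{(n),\alpha}}$.
These are pairwise comaximal. So $\mathcal{U}_{(n)}$ is the direct sum of the
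modules $\mathcal{U}_{(n),\alpha}=\ker\chi_{n,\alpha}(\delta)$, which are
free and reduce to the $U_{(n),\alpha}$.

A component
$\mathcal{U}_{(n),\alpha}\otimes\mathcal{U}_{(n'),\alpha'}\to
\mathcal{U}_{(n''),\alpha''}$ of a product intertwines
$\delta'=\delta\otimes 1+1\otimes\delta$ with $\delta$. If
$\alpha''\ne\alpha+\alpha'$, then $\chi_{n'',\alpha''}(\delta')$ reduces to a
nonzero scalar and is therefore invertible. Since
$\chi_{n'',\alpha''}(\delta)$ vanishes on the target, this component is zero.

Any other lift of $h$ lies in $\mathcal{U}_{(1)}$, which equals
$\mathcal{U}_{(1),0}$ by Lemma \ref{extremal}. Its zero mode therefore
preserves each $\mathcal{U}_{(n),\alpha}$ and reduces there to $h(\alpha)$.
So it defines the same decomposition. The last sentence of the lemma follows
from this independence.
\epfv

For $\alpha\ne 0$ put
$\mathcal{U}[\alpha]=\mathcal{U}_{(|\alpha|+1),\alpha}$. By Lemmas
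\ref{extremal} and \ref{grading}, this free module reduces to the component
of degree $\alpha$ of $\fa(\zeta)$. In particular, {\it it is zero whenever
that component is zero}. If $u\in\mathcal{U}[\alpha]$, then $u_{0}$ maps
$\mathcal{U}[\beta]$ to $\mathcal{U}[\alpha+\beta]$. Let $\widetilde{D}_{p}$,
$\widetilde{E}_{n}$ and $\widetilde{G}_{T}$ be the modules
$\mathcal{U}[\alpha]$ that reduce to $D_{p}$, $E_{n}$ and $G_{T}$. Choose
lifts $\tilde{e}_{i}$ of the $e_{i}$ in the corresponding modules
$\mathcal{U}[\alpha]$, and lifts $d_{p}\in\widetilde{D}_{p}$ and
$g_{T}\in\widetilde{G}_{T}$ of $1$. All these modules have rank one, so the
lifts are unique up to units.

Let $\sigma$, $\pi$ and $\lambda$ be the zero modes of $\tilde{e}_{1}$,
$\tilde{e}_{3}$ and $\tilde{e}_{4}$. The maps
$\sigma:\widetilde{E}_{n}\to\widetilde{E}_{n+1}$ are isomorphisms, because
their reductions are. Define $v_{p}\in\widetilde{E}_{0}$ and
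$\ell_{T}\in\widetilde{E}_{0}^{*}$ by
$$\sigma^{\tau(p)}v_{p}=\pi d_{p},\qquad
\lambda\sigma^{\tau(T)}v=\ell_{T}(v)g_{T}\quad(v\in\widetilde{E}_{0}).$$
They reduce to $v_{p}(\zeta)$ and $\ell_{T}(\zeta)$.

Let $p$ belong to $T$ and put $n=\tau(T)-\tau(p)$. The vector
$\lambda\sigma^{n}\tilde{e}_{3}$ lies in $\mathcal{U}[\alpha]$ for the degree
$\alpha$ in (\ref{forbidden}), so it is zero. The identity
$(u_{0}v)_{0}=[u_{0},v_{0}]$ then gives
$$[\lambda,({\rm ad}\,\sigma)^{n}\pi]=0.$$
We apply this operator to $d_{p}$. For reasons of degree,
$\sigma d_{p}=0$ and $\lambda d_{p}=0$. Hence
$$0=\lambda\sigma^{n}\pi d_{p}=\lambda\sigma^{\tau(T)}v_{p}
=\ell_{T}(v_{p})g_{T}.$$

Lemma \ref{staudt} now gives a solution $z(\mathcal{U})$ of $\Sigma$ in $R$
that reduces to $\zeta$. Other choices of lifts multiply the $v_{p}$ by
units, so they give the same solution. By Lemma \ref{grading},
$z(\mathcal{U})$ depends only on the equivalence class of $\mathcal{U}$ and
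is natural in $R$. For $\mathcal{U}=U(z)$ the evident lifts give
$v_{p}=v_{p}(z)$, so the associated solution is $z$. This proves Part 2 of
Theorem \ref{universal}.
\epfv

\section{Formal deformations and divergent series}

We deduce Theorem \ref{divergence} from Theorem \ref{universal}.

For Part 1, take variables $y,w_{0},w_{1},\dots$, the equations
\begin{equation}\label{euler}
w_{n}=1+(n+1)\,y\,w_{n+1}\qquad(n\in\N),
\end{equation}
and the solution $\zeta$ given by $y=0$ and $w_{n}=1$. Let $U$ be either of
the algebras of Theorem \ref{universal}. The series
$$y=t,\qquad w_{n}=\sum_{k\ge 0}\frac{(n+k)!}{n!}\,t^{k}$$
solve (\ref{euler}) in $\C[[t]]$. They give a formal deformation of $U$. Let
$\theta\in H^{2}_{\frac{1}{2}}(U,U)$ be the class tangent to it.

Suppose that $\theta$ is tangent to a deformation over $\C\{t\}$. By Theorem
\ref{universal} we obtain a solution of (\ref{euler}) in $\C\{t\}$.
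Naturality with respect to reduction modulo $t^{2}$ shows that
$y\equiv t\pmod{t^{2}}$. Thus $y$ is a holomorphic coordinate near $t=0$, and
$w_{0}$ is a convergent power series in $y$. But iterating (\ref{euler})
gives
$$w_{0}=\sum_{k=0}^{N-1}k!\,y^{k}+N!\,y^{N}w_{N}$$
for every $N$. So this power series is $\sum_{k\ge 0}k!\,y^{k}$, which
diverges for every $y\ne 0$. This contradiction proves Part 1.

For Part 2, replace (\ref{euler}) by
$$(n+1)w_{n}=(n+1)+y\,w_{n+1}\qquad(n\in\N),$$
with the same $\zeta$. This system is solved by the entire functions
$$y=t,\qquad w_{n}=\sum_{k\ge 0}\frac{n!}{(n+k)!}\,t^{k}.$$
The structure constants of the corresponding deformation $U(z)$ are
polynomials in these functions, so they converge for all $t\in\C$. Suppose
that the class tangent to this deformation is also tangent to a deformation
over $\C\langle t\rangle$. The same argument then gives
$y,w_{0}\in\C\langle t\rangle$ with $y\equiv t\pmod{t^{2}}$ and
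$w_{0}=e^{y}$. It follows that $e^{y}$ is algebraic over $\C(y)$, which is
false. This proves Part 2.
\epfv

\begin{thebibliography}{BDHK}

\bibitem[AG]{AG}
S. Arkhipov and D. Gaitsgory, Differential operators on the loop group via
chiral algebras, {\it Int. Math. Res. Not.} (2002), no. 4, 165--210.

\bibitem[A]{A}
M. Artin, On the solutions of analytic equations, {\it Invent. Math.}
{\bf 5} (1968), 277--291.

\bibitem[BDHK]{BDHK}
B. Bakalov, A. De Sole, R. Heluani and V. G. Kac, An operadic approach to
vertex algebra and Poisson vertex algebra cohomology, {\it Jpn. J. Math.}
{\bf 14} (2019), 249--342.

\bibitem[BK]{BK}
B. Bakalov and V. G. Kac, Field algebras, {\it Int. Math. Res. Not.} (2003),
no. 3, 123--159.

\bibitem[BN]{BN}
D. Butson and S. Nair, On the deformation theory of chiral quantizations,
arXiv:2606.27341.

\bibitem[DK]{DK}
A. De Sole and V. G. Kac, Freely generated vertex algebras and non-linear Lie
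conformal algebras, {\it Comm. Math. Phys.} {\bf 254} (2005), 659--694.

\bibitem[GN]{GN}
M. R. Gaberdiel and A. Neitzke, Rationality, quasirationality and finite
W-algebras, {\it Comm. Math. Phys.} {\bf 238} (2003), 305--331.

\bibitem[G]{G}
M. J. Greenberg, Rational points in Henselian discrete valuation rings,
{\it Publ. Math. IH\'{E}S} {\bf 31} (1966), 59--64.

\bibitem[H1]{H1}
Y.-Z. Huang, A cohomology theory of grading-restricted vertex algebras,
{\it Comm. Math. Phys.} {\bf 327} (2014), 279--307.

\bibitem[H2]{H2}
Y.-Z. Huang, First and second cohomologies of grading-restricted vertex
algebras, {\it Comm. Math. Phys.} {\bf 327} (2014), 261--278;
arXiv:1008.2351.

\bibitem[H3]{H3}
Y.-Z. Huang, Some open problems in mathematical two-dimensional conformal
field theory, in: {\it Lie Algebras, Vertex Operator Algebras, and Related
Topics}, Contemp. Math. 695, Amer. Math. Soc., 2017, 123--138.

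\bibitem[K]{K}
V. G. Kac, {\it Vertex Algebras for Beginners}, 2nd ed., University Lecture
Series 10, Amer. Math. Soc., 1998.

\bibitem[KQ]{KQ}
V. Kovalchuk and F. Qi, First-order deformations of freely generated vertex
algebras, arXiv:2408.16309.

\bibitem[Ku]{Ku}
M. Kuranishi, On the locally complete families of complex analytic
structures, {\it Ann. of Math.} {\bf 75} (1962), 536--577.

\bibitem[L1]{L1}
H. Li, Symmetric invariant bilinear forms on vertex operator algebras,
{\it J. Pure Appl. Algebra} {\bf 96} (1994), 279--297.

\bibitem[L2]{L2}
H. Li, A smash product construction of nonlocal vertex algebras,
{\it Commun. Contemp. Math.} {\bf 9} (2007), 605--637.

\bibitem[LQ]{LQ}
A. R. Linshaw and F. Qi, Deformation rigidity of some simple affine VOAs,
arXiv:2601.12017.

\bibitem[M]{M}
N. E. Mn\"{e}v, The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties, in: {\it Topology and
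Geometry, Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988,
527--543.

\bibitem[V]{V}
R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation
spaces, {\it Invent. Math.} {\bf 164} (2006), 569--590.

\end{thebibliography}
\end{document}
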